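# Limit experiments of boundary regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression with one-sided errors is often studied through a Poisson point process whose support is bounded by the regression function. Meister and Reiß justified this in Le Cam's sense for one covariate, error densities with jumps and Hölder smoothness above 2. We determine exactly which smoothness is needed. Suppose that the design is a regular grid in $[0,1]^d$, the regression function has smoothness $\beta$, and the error density behaves like $y^{\alpha-1}$ at its endpoint, $0<\alpha<2$. Then regression is asymptotically equivalent to its Poisson counterpart, and to regression with random design, if and only if $\beta>\max\{d/\alpha,\ d^2/\alpha^2\}$. At or below this threshold, equivalence fails for every deterministic design. For uniform or exponential errors the condition is $\beta>d^2$, and for $d\ge2$ we also find the order of the Le Cam distance up to a logarithmic factor.

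## 1. Introduction

Brown and Low [5] showed that Gaussian nonparametric regression is asymptotically equivalent to a white noise experiment. In dimension $d$ this holds for smoothness above $d/2$, whether the design is a regular grid or random; see Brown, Cai, Low and Zhang [3] and Reiß [16]. Grama and Nussbaum [9] obtained the Gaussian limit for regular non-Gaussian errors in dimension one.

In models for frontiers, auctions and limit order books, the errors are one-sided and the regression function is the boundary of the support [2, 8]. Most of the information then lies in the few observations near the boundary. The rates of estimation depend on the index $\alpha$ of the error law at its endpoint; see Hall and Van Keilegom [10], Jirak, Meister and Reiß [11] and, for several covariates, Selk, Tillier and Marigliano [19].

The Poisson analogue of the Brown–Low theorem is due to Meister and Reiß [13]. They assume that $d=1$, that the error density is positive and Lipschitz on a compact interval (so $\alpha=1$), and that $\beta>2$. In their setting $\beta>1$ is necessary (see also [17, Section 2.2]). To our knowledge, the range $1<\beta\le2$, all dimensions $d\ge2$ and all indices $\alpha\ne1$ have remained open. This leaves two questions. When may boundary regression be replaced by a Poisson experiment? Are deterministic and random designs interchangeable, as they are for Gaussian errors?

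We answer both, starting from a device that Buchmann and Müller [7] used for GARCH models. They thin the innovations on a time grid and move each survivor to a random position in its own grid cell. The resulting point process is close to a Poisson process in total variation, which controls all parameter values at once. In regression, we thin by keeping the observations near a pilot estimate of the boundary. Meister and Reiß relocate the extremes of long blocks of observations, whereas this device moves an observation by only one mesh width.

Even that move has a cost, because the slope of the boundary is unknown. Our main finding is that no other Markov kernel avoids this cost. The usual obstruction, a function that vanishes on the design, suggests the threshold $d/\alpha$. For $d>\alpha$, the true threshold is its square.

Section 2 states the results and Section 3 concludes. Sections 4, 5 and 6 contain the proofs of Theorems 2.1, 2.2 and 2.3. The Appendix lists the facts about deficiency that we use.

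## 2. Main results

### 2.1. Regression-type experiments with discrete and continuous design

We write $|\cdot|$ for the maximum norm and $\ell$ for Lebesgue measure. Fix $d\in\mathbb N$ and $\beta,R>0$. The parameter set $\Theta$ is the Hölder ball of functions $f:[0,1]^d\to\mathbb R$ whose partial derivatives up to order $k=\lceil\beta\rceil-1$ are bounded by $R$, those of order $k$ being $(\beta-k)$-Hölder with constant $R$.

The errors have a known density $\varphi$. For $\tau>0$, put
$$
w_\tau(y)=1\wedge\sup_{|t|\le\tau}\Big|\frac{\varphi(y+t)}{\varphi(y)}-1\Big|,
$$
with $w_\tau(y)=1$ if $\varphi(y)=0$. Throughout, we assume that the following hold for some $\alpha\in(0,2)$ and $c,C>0$.

**(A1)** $\varphi=0$ on $(-\infty,0)$, and $\int_0^\tau\varphi\ge c\tau^\alpha$ for $0<\tau\le1$.

**(A2)** $\int w_\tau^2\,\varphi\le C\tau^\alpha$ for $\tau>0$.

Examples are the gamma and Weibull laws with shape $\alpha$, and the beta laws with parameters $\alpha$ and $\alpha'\ge\alpha$. For these laws $w_\tau(y)\le C(1\wedge\tau/y)$ near the origin, and $\int_0^\infty(1\wedge\tau/y)^2y^{\alpha-1}dy$ is a multiple of $\tau^\alpha$. Condition (A2) permits further singularities, for instance interior jumps when $\alpha\le1$. No moments are required.

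Let $\Psi$ be a bi-Lipschitz bijection of $[0,1]^d$, and let $\mu$ be the image of $\ell$ under $\Psi$. A *design* is any family of $n$ points $x_i\in[0,1]^d$. It is *regular* if $n=N^d$ and the points can be labelled by $i\in\{1,\dots,N\}^d$ so that
$$
x_i\in Q_i:=\Psi\Big(\prod_{l=1}^d\Big[\frac{i_l-1}N,\frac{i_l}N\Big]\Big).
$$
This includes the equispaced grid and the quantile designs of [13]. For regular designs, limits are taken along $n=N^d$.

We compare three experiments indexed by $f\in\Theta$.

- *Deterministic design*, $\mathcal E_n$. We observe $Y_i=f(x_i)+\xi_i$, where the $n$ errors $\xi_i$ are independent with density $\varphi$.
- *Random design*, $\mathcal R_n$. We observe $n$ independent points with law $\varphi(y-f(x))\,\mu(dx)\,dy$.
- *Poisson experiment*, $\mathcal P_n$. We observe a Poisson process with intensity $n\varphi(y-f(x))\,\mu(dx)\,dy$.

The deficiency $\delta$ and Le Cam's distance $\Delta$ are defined in the Appendix, and both take values in $[0,1]$. The positive constants $c,C$ may change from line to line. They do not depend on $n$, $f$ or the design. Finally, put
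$$
\beta^*=\max\Big\{\frac d\alpha,\frac{d^2}{\alpha^2}\Big\},\qquad
\kappa_n=n^{\frac{d^2-\alpha^2\beta}{d(\alpha\beta+d)}},\qquad
\sigma_n=n^{\frac{d-\alpha\beta}{\alpha\beta+d}}.
\tag{2.1}
$$
Both sequences tend to zero if and only if $\beta>\beta^*$.

### 2.2. Limit experiments of regression (general errors)

The first result gives the Poisson approximation (see Section 4 for the proof).

**Theorem 2.1.** *Let $\beta>d/\alpha$. For every regular design with $n\ge2$,*
$$
\Delta(\mathcal E_n,\mathcal P_n)\le C(\kappa_n+\sigma_n)^{1/2}\log^2n .
$$
*Moreover, $\Delta(\mathcal R_n,\mathcal P_n)\to0$.*

**Remark 2.1.** The term $\kappa_n$ can be read as follows. For $\beta>1$, the natural bandwidth is $h=n^{-1/(\alpha\beta+d)}$, and the slope of $f$ can be estimated with precision $h^{\beta-1}$. Moving an observation by one mesh width therefore changes its distance from the boundary by an unknown amount of order $n^{-1/d}h^{\beta-1}$. Summed over all observations, the squared Hellinger distances have order $n(n^{-1/d}h^{\beta-1})^\alpha=\kappa_n$.

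### 2.3. Deterministic vs. random design

The converse uses little about the target experiment. We say that experiments $\mathcal F_n$ indexed by $\Theta$ have the *boundary property* if the observation includes a finite set of points $(x,y)\in[0,1]^d\times\mathbb R$ with the following two features. Under $f$, almost surely all the points satisfy $y\ge f(x)$. Further,
$$
P_f\big(\text{no point has }x\in A\text{ and }y<f(x)+\tau\big)\le e^{-cn\ell(A)\tau^\alpha}
\tag{2.2}
$$
for all Borel sets $A\subseteq[0,1]^d$ and $0<\tau\le1$. By (A1) and $\mu\ge c\ell$, both $\mathcal R_n$ and $\mathcal P_n$ have this property.

**Theorem 2.2.** *Let $\beta>0$, and let $\mathcal F_n$ have the boundary property. For every design of size $n$, regular or not,*
$$
\delta(\mathcal E_n,\mathcal F_n)\ge c\min\big\{1,\ \kappa_n+n^{1-\alpha\beta/d}\big\}.
$$
*If $\beta<\beta^*$, then $\delta(\mathcal E_n,\mathcal F_n)\to1$, uniformly over all designs.*

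The proof is in Section 5. Together, the two theorems determine the threshold, including the critical case.

**Corollary 2.1.** *For any sequence of regular designs, the following are equivalent:*

1. $\Delta(\mathcal E_n,\mathcal P_n)\to0$;
2. $\Delta(\mathcal E_n,\mathcal R_n)\to0$;
3. $\beta>\beta^*$.

*If $\beta\le\beta^*$, then the first two statements fail for every sequence of deterministic designs.*

### 2.4. Error densities with jumps

For densities with jumps, the limit depends on $\varphi$ only through the jump sizes. Consider the following condition.

**(J)** For some $b\in(0,\infty]$, the density $\varphi$ vanishes outside $[0,b]\cap\mathbb R$, and $\log\varphi$ is Lipschitz on that set.

Condition (J) implies (A1) and (A2) with $\alpha=1$. It covers exponential errors and, after a shift, all the errors of [13]. Put $\varphi(\infty)=0$. Following [13], let $\mathcal B_n$ consist of two independent Poisson processes on $[0,1]^d\times[-R-1,R+1]$ with intensities
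$$
n\varphi(0)\,1_{\{y\ge f(x)\}}\,\mu(dx)\,dy
\qquad\text{and}\qquad
n\varphi(b)\,1_{\{y\le f(x)\}}\,\mu(dx)\,dy .
$$

**Theorem 2.3.** *Assume (J), take $\alpha=1$, and let the designs be regular. Then $\Delta(\mathcal E_n,\mathcal B_n)\to0$ if and only if $\beta>d^2$. In that case, for $n\ge2$,*
$$
c\kappa_n\le\Delta(\mathcal E_n,\mathcal B_n)\le C(\kappa_n+\sigma_n^{1/2})\log^2n .
$$
*In particular, for $d\ge2$ the distance has order $n^{-(\beta-d^2)/(d(\beta+d))}$ up to a factor $\log^2n$.*

**Remark 2.2.** For $d=1$, Theorem 2.3 extends the theorem of Meister and Reiß from $\beta>2$ to the whole admissible range $\beta>1$. For uniform errors in dimensions two and three, the conditions are $\beta>4$ and $\beta>9$. The corresponding conditions for Gaussian errors are $\beta>1$ and $\beta>3/2$.

## 3. Conclusion

Boundary regression on a regular grid can be replaced by a Poisson experiment, or by a random design, exactly when $\beta>\beta^*$. The threshold grows quadratically with the dimension, and no other deterministic choice of design points lowers it.

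Two quantitative questions are not settled here. We identify the order of the distance only under (J) with $d\ge2$. Also, for $\alpha\ne1$ our limit $\mathcal P_n$ involves the whole density $\varphi$, and we do not determine when $\varphi$ may be replaced by its leading power at the endpoint.

## 4. Proof of Theorem 2.1

Section 4.1 reduces the problem to a small neighbourhood of a known function. There the data separate into rare observations near the singularities of $\varphi$ and a remaining bulk. Lemma 4.1 treats the rare observations, and Lemmas 4.2 and 4.3 treat the bulk. Section 4.5 combines the two. We may assume that $n$ is large.

### 4.1. Proof of Theorem 2.1 (part I)

Write $\varphi_t=\varphi(\cdot-t)$ and $G_\tau=\{w_\tau\le1/2\}$. We first note that
$$
H^2(\varphi_s,\varphi_t)\le C|s-t|^\alpha\quad(s,t\in\mathbb R),
\qquad
\int_{G_\tau^c}\varphi_t\le C\tau^\alpha\quad(|t|\le\tau).
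\tag{4.1}
$$
Indeed, $(\sqrt{\varphi(y)}-\sqrt{\varphi(y-t)})^2$ is at most $(\varphi w_{|t|}^2)(y)$ if $\varphi(y)\ge\varphi(y-t)$, and at most $(\varphi w_{|t|}^2)(y-t)$ otherwise. So (A2) gives the first bound. The second follows from $\varphi_t\le2\varphi+2(\sqrt\varphi-\sqrt{\varphi_t})^2$, (A2) and Markov's inequality.

With a constant $C_0$ to be chosen below, put
$$
h=\Big(\frac{\log^2n}{n}\Big)^{1/(\alpha\beta+d)},\qquad
r=C_0h^\beta,\qquad
\omega(s)=r\min\{1,(s/h)^{\beta\wedge1}\}.
$$
For $f_0\in\Theta$, let $\Theta(f_0)$ consist of those $f\in\Theta$ for which $g=f-f_0$ satisfies
$$
\|g\|_\infty\le r,\qquad |g(x)-g(x')|\le\omega(|x-x'|)\quad\text{for all }x,x'.
\tag{4.2}
$$

Split the indices into $I_1$ and $I_2$ according to the parity of the first coordinate. For a set $B$ of indices, put $W_B=\bigcup_{i\in B}Q_i$. Then $\mathcal E_n$ is the product of the two subsamples, and $\mathcal P_n$ is the product of its restrictions to $W_{I_1}\times\mathbb R$ and $W_{I_2}\times\mathbb R$. In each of these four factors we construct an estimator $\hat f$ with
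$$
\sup_{f\in\Theta}P_f\big(f\notin\Theta(\hat f)\big)\le C/n .
\tag{4.3}
$$
It is a variant of the admissible estimators in [13, Section 3].

Divide $[0,1]^d$ into $\lfloor1/h\rfloor^d$ congruent cubes. Since $\Psi$ is bi-Lipschitz and $Nh\to\infty$, each cube contains at least $cnh^d$ cells $Q_i$ of either parity. By (A1), outside an event of probability $h^{-d}e^{-c\log^2n}\le C/n$, the minimum of $y-f(x)$ over the observations in each cube lies in $[0,h^\beta]$. We work outside that event.

Fix a finite $h^\beta$-net $\Theta_n\subseteq\Theta$ for the supremum norm. Let $\hat f$ be the first element of $\Theta_n$ for which the minimum of $y-\hat f(x)$ in each cube lies in $[-h^\beta,2h^\beta]$. Such an element exists in the present case; when there is none, take any fixed element.

Put $g=f-\hat f$. In each cube, $g\le2h^\beta$ at the minimizer for $\hat f$, and $g\ge-2h^\beta$ at the minimizer for $f$. By continuity, each cube contains a point where $|g|\le2h^\beta$. For $\beta\le1$, this gives (4.2) if $C_0$ is large.

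For $\beta>1$, Taylor expansion on a cube of side $t$ and the equivalence of norms on polynomials give
$$
\|\nabla g\|_\infty\le C(t^{-1}\|g\|_\infty+t^{\beta-1}),\qquad0<t\le1 .
$$
We also have $\|g\|_\infty\le2h^\beta+Ch\|\nabla g\|_\infty$. Taking $t$ to be a large fixed multiple of $h$ yields $\|g\|_\infty\le Ch^\beta$ and $\|\nabla g\|_\infty\le Ch^{\beta-1}$. Again (4.2) follows, which proves (4.3).

By the localization principle in the Appendix, it remains to compare corresponding factors of $\mathcal E_n$ and $\mathcal P_n$ on $\Theta(f_0)$, uniformly in $f_0$. Fix $I\in\{I_1,I_2\}$ and put $W=W_I$. After subtracting $f_0$, we must compare

- independent variables $Y_i\sim\varphi_{g(x_i)}$, $i\in I$, and
- a Poisson process with intensity $n1_W(x)\varphi_{g(x)}(y)\,\mu(dx)\,dy$,

where $g$ satisfies (4.2).

The errors will be expressed through
$$
\Lambda_n=\max_{1/(2N)\le s\le1}s^{-d}\omega(s)^\alpha .
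$$
The function being maximized is a power of $s$ on $[1/(2N),h]$ and decreases on $[h,1]$. Its value at $h$ is $Ch^{\alpha\beta-d}\le C\sigma_n\log^2n$. Its value at the left endpoint is at most a constant times
$$
n\,\omega(1/N)^\alpha\le
\begin{cases}
CN^{d-\alpha}h^{\alpha(\beta-1)}\le C\kappa_n\log^2n,&\beta>1,\\
Cn^{1-\alpha\beta/d}\le C\sigma_n,&\beta\le1.
\end{cases}
\tag{4.4}
$$
These estimates and the definition of $r$ give
$$
\Lambda_n\le C(\kappa_n+\sigma_n)\log^2n,\qquad
\sqrt n\,r^\alpha\le C\sigma_n^{1/2}\log^2n .
\tag{4.5}
$$

### 4.2. Statement and proof of Lemma 4.1

The next lemma is the argument of Buchmann and Müller [7, Lemma 4.1], with retention probabilities and laws that vary from site to site; see also [18, Chapter 1].

**Lemma 4.1.** *Independently for each $i\in I$, place one point with law $P_i$ with probability $p_i$, and no point otherwise. The law of the resulting point process is within $(\sum_ip_i^2)^{1/2}$, in total variation, of the Poisson law with intensity $\sum_ip_iP_i$.*

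*Proof.* The squared Hellinger distance between the Bernoulli and Poisson laws with mean $p$ is
$$
2-2\sqrt{(1-p)e^{-p}}-2pe^{-p/2}\le2-2(1-p)-2p(1-p/2)=p^2 .
$$
So the two vectors of counts are within $(\sum_ip_i^2)^{1/2}$ in total variation. Apply to both the kernel that draws the indicated number of independent points from each $P_i$. ∎

### 4.3. Statement and proof of Lemma 4.2

Shuffling hides a few points with the wrong law among many with the right one. Bounds of this kind are used for sample amplification by Axelrod et al. [1].

**Lemma 4.2.** *Draw independently $k-s$ points from $P$ and $s$ points from $P'$, and permute them uniformly at random. The law $\bar P$ of the result satisfies*
$$
\mathrm{KL}(\bar P\,|\,P^{\otimes k})\le\frac{s^2}{k}\,\chi^2(P'|P).
$$

*Proof.* Write $z=\chi^2(P'|P)$, which we may assume finite. Let $J,J'$ be independent uniform $s$-subsets of $\{1,\dots,k\}$. The second moment of $d\bar P/dP^{\otimes k}$ under $P^{\otimes k}$ is
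$$
E(1+z)^{\#(J\cap J')}=E\sum_{T\subseteq J}z^{\#T}1_{\{T\subseteq J'\}}\le(1+zs/k)^s ,
$$
because $P(T\subseteq J')\le(s/k)^{\#T}$. By Jensen's inequality, the divergence is at most the logarithm of this moment. ∎

### 4.4. Statement and proof of Lemma 4.3

The bulk is not rare, so Lemma 4.1 is of no use for it. We randomize its design one dyadic scale at a time, as is done by other means in [3, 4].

**Lemma 4.3.** *Let $q_t$, $|t|\le r$, be probability densities with $\chi^2(q_s|q_t)\le C|s-t|^\alpha$. Consider two experiments indexed by functions $g$ that satisfy (4.2). The first consists of independent variables $Y_i'\sim q_{g(x_i)}$, $i\in I$. The second is a Poisson process with intensity $n1_W(x)q_{g(x)}(y)\,\mu(dx)\,dy$. Their Le Cam distance is at most $C\Lambda_n^{1/2}\log n$.*

*Proof.* Regard $I$ as a discrete box with sides at most $N$, and let $\Pi_0=\{I\}$. Obtain $\Pi_{l+1}$ from $\Pi_l$ by cutting each box, as evenly as possible, in coordinate $1+(l\bmod d)$. A box with side one in that coordinate is left unchanged.

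For $L=d\lceil\log_2N\rceil$, the partition $\Pi_L$ consists of singletons. For $l\le L$ we have $2^{-l/d}\ge1/(2N)$ and
$$
\#\Pi_l\le2^l,\qquad\operatorname{diam}W_B\le C2^{-l/d}\quad(B\in\Pi_l).
$$
Let $\mathcal S_l$ be the experiment that provides, independently for each $B\in\Pi_l$, an i.i.d. sample of size $\#B$ from
$$
P_B(dx,dy)=\mu(dx\,|\,W_B)\,q_{g(x)}(y)\,dy .
$$

*The finest level.* Attaching an independent location with law $\mu(\cdot|Q_i)$ to each $Y_i'$ does not change the first experiment. The resulting law is at squared Hellinger distance at most $Cn\,\omega(1/N)^\alpha\le C\Lambda_n$ from the law in $\mathcal S_L$.

*Adjacent levels.* Suppose that $B\in\Pi_l$ is cut into $B_0$ and $B_1$, of sizes $k_0$ and $k_1$. Put $k=k_0+k_1$, and note that $k_0,k_1\ge k/3$. A sample of size $k$ from $P_B$ is equivalent to samples of sizes $\nu_0$ and $\nu_1=k-\nu_0$ from $P_{B_0}$ and $P_{B_1}$. Here $\nu_0$ is binomial with parameters $k$ and $k_0/k$, so its law does not depend on $g$.

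We must pass from sizes $(k_0,k_1)$ to freshly drawn sizes $(\nu_0,\nu_1)$, and conversely from $(\nu_0,\nu_1)$ to $(k_0,k_1)$. In either direction, remove the last $s=|\nu_0-k_0|$ points from the sample that is too large. Redraw their $x$-coordinates from $\mu$ conditioned on the other box, and shuffle them into the other sample.

By convexity, the law of a moved point has $\chi^2$-divergence at most $C\omega(2^{-l/d})^\alpha$ from the law of the receiving sample. The moved points are independent of all remaining points. The receiving sample has final size at least $k/3$, and $Es^2\le k/4$. By Lemma 4.2 and convexity, the Kullback–Leibler error for $B$ is at most $C\omega(2^{-l/d})^\alpha$. Summing over $B$ and using Pinsker's inequality, we get
$$
\Delta(\mathcal S_l,\mathcal S_{l+1})\le C\big(2^l\omega(2^{-l/d})^\alpha\big)^{1/2}\le C\Lambda_n^{1/2}.
$$

*The coarsest level.* Now let $k=\#I$. The Poisson process is equivalent to a sample from $P_I$ whose size $\nu$ is Poisson with mean $k$. To pass between sizes $k$ and $\nu$ in either direction, discard surplus points, or shuffle in missing points drawn from the known law $\mu(dx|W)\,q_0(y)\,dy$. By Lemma 4.2, the Kullback–Leibler error is at most $Cr^\alpha E(\nu-k)^2/k=Cr^\alpha\le C\Lambda_n$.

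The triangle inequality over these $L+2$ comparisons proves the lemma. ∎

### 4.5. Proof of Theorem 2.1 (part II)

Put $G=G_r$. For $|t|\le r$, define
$$
p(t)=\int_{G^c}\varphi_t,\qquad q_t=\frac{\varphi_t1_G}{1-p(t)} .
$$
By (4.1), $p(t)\le Cr^\alpha\le1/2$. On $G$ we have $1/2\le\varphi_t/\varphi\le3/2$, so $q_s\le6q_t$. Using $\big\|u/\|u\|-v/\|v\|\big\|\le2\|u-v\|/\|u\|$ in $L^2$, we obtain
$$
\chi^2(q_s|q_t)\le12H^2(q_s,q_t)\le96H^2(\varphi_s,\varphi_t)\le C|s-t|^\alpha .
\tag{4.6}
$$

*Thinning.* If $Y_i\in G$, set $(Z_i,Y_i')=(\partial,Y_i)$, where $\partial$ is an extra symbol. Otherwise, set $Z_i=Y_i$ and draw $Y_i'$ independently from $q_0$. This transformation does not involve $g$, and $Y_i$ can be recovered from its output.

With $t=g(x_i)$, the squared Hellinger distance between the law of $(Z_i,Y_i')$ and the product of the law of $Z_i$ with $q_t$ equals $p(t)H^2(q_0,q_t)\le Cr^{2\alpha}$. Hence, at a cost of $C\sqrt n\,r^\alpha$, we may take $(Z_i)$ and $(Y_i')$ to be independent, with $Y_i'\sim q_{g(x_i)}$.

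*The rare observations.* Draw independent $U_i\sim\mu(\cdot|Q_i)$, and keep the points $(U_i,Z_i)$ with $Z_i\ne\partial$. No information is lost, since $U_i$ almost surely identifies $i$. By Lemma 4.1, these points are within $C\sqrt n\,r^\alpha$ of a Poisson process with intensity
$$
n\sum_{i\in I}1_{Q_i}(x)\,1_{G^c}(y)\,\varphi_{g(x_i)}(y)\,\mu(dx)\,dy .
$$
By (4.1), (4.2) and (A.1), replacing $g(x_i)$ with $g(x)$ costs at most $C(n\,\omega(1/N)^\alpha)^{1/2}\le C\Lambda_n^{1/2}$.

*The bulk.* By (4.6) and Lemma 4.3, the variables $Y_i'$ may be replaced by a Poisson process with intensity $n1_W(x)q_{g(x)}(y)\,\mu(dx)\,dy$, at a cost of $C\Lambda_n^{1/2}\log n$. Multiplying this intensity by $1-p(g(x))$ turns $q_{g(x)}$ into $\varphi_{g(x)}1_G$. By (A.1), this costs at most $C\sqrt n\,r^\alpha$.

We now have the two independent restrictions of the required Poisson process to $W\times G^c$ and $W\times G$. Together with (4.3), this gives
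$$
\Delta(\mathcal E_n,\mathcal P_n)\le C\big(\Lambda_n^{1/2}\log n+\sqrt n\,r^\alpha+n^{-1}\big).
$$
The first assertion follows from (4.5).

The second assertion follows by a standard Poissonization argument (compare [14]). Split $\mathcal R_n$ into samples of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Split $\mathcal P_n$, by independent thinning, into Poisson processes with total masses $n_1$ and $n_2$. All four factors satisfy (2.2), so the construction leading to (4.3) applies to them.

On $\Theta(f_0)$, pass between $n_j$ points and a Poisson number $\nu$ of points by discarding points or appending points drawn under $f_0$. By (4.1), the squared Hellinger error is at most $Cr^\alpha E|\nu-n_j|\le C\sqrt n\,r^\alpha$. This tends to zero by (4.5), and localization completes the proof. ∎

## 5. Proof of Theorem 2.2

The term $n^{1-\alpha\beta/d}$ comes from functions that vanish on the design, as in [5]. For the term $\kappa_n$ we use a product prior, in the manner of [6, 15], and the following task: exhibit points away from the design that come very close to the graph of $f$ and never fall below it. An experiment with the boundary property supplies such points. Lemma 5.1 shows that a statistician who only sees $\mathcal E_n$ cannot come that close without a substantial risk of crossing the graph.

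### 5.1. Proof of Theorem 2.2 (part I)

Fix a smooth function $\psi$ with compact support in $(0,1)^d$, such that $0\le\psi\le1$ and $\psi=1$ on $[1/4,3/4]^d$. For $x$ in a small cube, let $u=u(x)\in(0,1)^d$ be its position after the cube is rescaled to unit size. Let $M\in\mathbb N$. Constants in this section do not depend on $M$, or on the number $\rho$ introduced below.

*Functions that vanish on the design.* Divide $[0,1]^d$ into $J^d$ congruent open cubes, where $J=\lceil(2n)^{1/d}\rceil$. At least half of them contain no design point. Put $f_*=c_0J^{-\beta}\psi(u)$ on those cubes and $f_*=0$ elsewhere. For a small constant $c_0$, the functions $f_j=jf_*/M$, $0\le j\le M$, belong to $\Theta$. They all generate the same law in $\mathcal E_n$.

In $\mathcal F_n$, for $j<M$, let $A_j$ be the event that no point lies strictly below $f_j$ and some point lies strictly below $f_{j+1}$. Let $A_M$ be the event that no point lies strictly below $f_M$. These events are disjoint, and $P_{f_M}(A_M)=1$. By (2.2), $P_{f_j}(A_j)\ge1-\exp(-cM^{-\alpha}n^{1-\alpha\beta/d})$ for $j<M$. Any single law gives the events total mass at most one, so
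$$
\delta(\mathcal E_n,\mathcal F_n)\ge\frac M{M+1}\Big(1-\exp\big(-cM^{-\alpha}n^{1-\alpha\beta/d}\big)\Big).
\tag{5.1}
$$

*The prior.* For the rest of this section, put
$$
h=\big\lceil n^{1/(\alpha\beta+d)}\big\rceil^{-1},\qquad
m=h^{-d},\qquad
r=c_0h^\beta,\qquad
\eta=\frac1{16\,n^{1/d}h},
$$
with a small constant $c_0\le1$. Then
$$
cm\le nr^\alpha\le m,\qquad\eta\le1/8,\qquad c\kappa_n\le m\eta^\alpha\le C\kappa_n .
\tag{5.2}
$$

Divide $[0,1]^d$ into $m$ open cubes of side $h$. Call a cube *sparse* if it contains at most $2n/m$ design points, counted with multiplicity. At least $m/2$ cubes are sparse.

Identify $\theta\in\mathbb R^{d+1}$ with the affine function $\theta(u)=\theta_0+\sum_{l=1}^d\theta_lu_l$. Independently for each sparse cube $S$, draw $\theta_S$ from the density
$$
\pi(\theta)=\prod_{l=0}^d2(1-|\theta_l|)_+^3 .
$$
Put $f(x)=r\psi(u)\theta_S(u)$ on $S$, and $f=0$ outside the sparse cubes. If $c_0$ is small enough, then $f\in\Theta$ for all values of the $\theta_S$ in the support of $\pi$.

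For a sparse cube $S$, let $U_S$ be the set of $u\in[1/4,3/4]^d$ at distance at least $\eta$ from all rescaled design points of $S$. Then
$$
\ell(U_S)\ge2^{-d}-2nh^d(2\eta)^d=2^{-d}-2\cdot8^{-d}\ge2^{-d-1}.
\tag{5.3}
$$
Call $D\subseteq\mathbb R^{d+1}$ *admissible for $S$* if it is an intersection of finitely many half-spaces $\{\theta:\theta(u)\le z\}$ with $u\in U_S$ and $z\in\mathbb R$. The whole space is admissible. For $v\in\mathbb R^{d+1}$, put
$$
D[v]=\{\theta\in D:\ \theta+v\notin D\}.
$$
Finally, let $0<\rho\le\eta/M$, and let $v_0$ be the constant function $\rho$. Put
$$
\lambda=(M\rho)^\alpha,\qquad\lambda'=(M\rho/\eta)^\alpha,
$$
so that $\lambda<\lambda'\le1$.

### 5.2. Statement and proof of Lemma 5.1

Fix a sparse cube $S$ with rescaled design points $u^1,\dots,u^k$. By (5.2), $kr^\alpha\le2$. The joint density of $\theta=\theta_S$ and the observations $y\in\mathbb R^k$ in $S$ is
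$$
p(\theta,y)=\pi(\theta)\prod_{i=1}^k\varphi(\xi_i),\qquad
\xi_i=y_i-r\psi(u^i)\theta(u^i).
$$

**Lemma 5.1.** *There is a function $\gamma(\theta,y)\ge0$ with $\iint\gamma p\le CM\lambda\lambda'$ such that, for every $y$ and every admissible $D$,*
$$
\int_{D[v_0]}p(\theta,y)\,d\theta\le\frac CM\int_{D^c}p(\theta,y)\,d\theta+\int\gamma(\theta,y)\,p(\theta,y)\,d\theta .
$$

*Proof.* We move $\theta$ out of $D$ while losing at most a constant factor in $p$. Usually it is enough to raise the affine function. If an observation blocks this, we instead tilt the function about that observation.

Under $p$, the variables $\theta,\xi_1,\dots,\xi_k$ are independent. On $\{p>0\}$, write
$$
L(v)=\frac{p(\theta+v,y)}{p(\theta,y)}=\prod_{i=0}^kL_i(v),
$$
where $L_0(v)=\pi(\theta+v)/\pi(\theta)$ and $L_i(v)=\varphi\big(\xi_i-r\psi(u^i)v(u^i)\big)/\varphi(\xi_i)$ for $i\ge1$.

Put $\tau=M\rho r$. Call $i$ *critical* if $\xi_i\notin G_\tau$, where $G_\tau=\{w_\tau\le1/2\}$ as before. Let $Z$ be the number of critical indices. By (4.1) and independence,
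$$
EZ\le C\lambda,\qquad E(Z-1)_+\le EZ(Z-1)\le C\lambda^2 .
\tag{5.4}
$$
Let $V_i$ consist of the $2d$ affine functions
$$
u\mapsto\pm(\rho/\eta)(u_l-u^i_l),\qquad1\le l\le d .
$$
Adding a multiple of $v\in V_i$ to $\theta$ leaves $\xi_i$ unchanged.

Let $\Gamma$ be the event that, for some $j\in\{1,\dots,M\}$, one of the following occurs:

- (a) $Z=0$ and $L(jv_0)<1/256$;
- (b) $L(jv)<1/256$ for some critical $i$ and some $v\in V_i$.

*Step 1: $P(\Gamma)\le CM\lambda\lambda'$.* Suppose that $v$ has at most two nonzero coordinates. Then $L_0(v)\ge1/64$ unless $1-|\theta_l|<2|v|$ for one of them. Therefore
$$
P(L_0(v)<1/64)\le32|v|^4 .
\tag{5.5}
$$
This is at most $32\lambda^2$ for the vectors $jv_0$ in (a), because $\alpha<2$. It is at most $32\lambda'$ for the vectors $jv$ in (b).

Consider (b), and fix $i$, $j$ and $v\in V_i$. Each residual is shifted by at most $\tau/\eta$. Markov's inequality and (4.1) give
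$$
P\Big(\prod_{i'=1}^kL_{i'}(jv)<\tfrac14\Big)
\le4E\Big(1-\prod_{i'=1}^kL_{i'}(jv)^{1/2}\Big)^2
\le Ck(\tau/\eta)^\alpha\le C\lambda'.
$$
Since $L_i(jv)=1$, the variable $L(jv)$ is independent of the event that $i$ is critical. Summing over $i$, $j$ and $v$, we find that (b) has probability at most $CM\lambda'EZ\le CM\lambda\lambda'$.

Consider (a), and fix $j$. For $s>0$ and $z\ge1/2$,
$$
z^{-s}\le1+s(1-z)+4\cdot2^s(1-z)^2 .
$$
This holds because the Taylor remainder, divided by $(1-z)^2$, decreases in $z$. On $\{\xi_i\in G_\tau\}$ we have $|1-L_i(jv_0)|\le w_\tau(\xi_i)\le1/2$. With $t=j\rho r\psi(u^i)\le\tau$, (4.1) also gives
$$
E\big[(1-L_i(jv_0))1_{G_\tau}(\xi_i)\big]=\int_{G_\tau}(\varphi-\varphi_t)\le\int_{G_\tau^c}\varphi_t\le C\tau^\alpha .
$$
Together with (A2), these bounds yield
$$
E\big[L_i(jv_0)^{-s}1_{G_\tau}(\xi_i)\big]\le1+C2^s\tau^\alpha .
$$
Choose $s$ so that $2^s=1/\lambda$. By independence and Markov's inequality,
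$$
P\Big(Z=0,\ \prod_{i=1}^kL_i(jv_0)<\tfrac14\Big)\le4^{-s}e^{C2^s\lambda}=e^C\lambda^2 .
$$
By (5.5) and summation over $j$, event (a) has probability at most $CM\lambda^2$. This completes Step 1.

*Step 2: moving $\theta$ out of $D$.* Since $D$ is convex, $\theta\in D[v]$ implies $\theta+jv\notin D$ for all $j\ge1$. Consequently,
$$
\text{the sets }D[v]+jv,\ j\ge1,\text{ are disjoint subsets of }D^c .
\tag{5.6}
$$

If $\theta\in D[v_0]$, then $\theta(u)+\rho>z$ for one of the constraints $(u,z)$ that define $D$. For any $i$ we have $|u-u^i|\ge\eta$, so some $v\in V_i$ satisfies $v(u)\ge\rho$. Hence
$$
D[v_0]\subseteq\bigcup_{v\in V_i}D[v]\qquad\text{for every }i .
$$
Distinguishing the cases $Z=0$ and $Z\ge1$, we see that outside $\Gamma$,
$$
\frac M{256}1_{D[v_0]}(\theta)\,p(\theta,y)
\le\sum_{j=1}^M\Big(1_{D[v_0]}(\theta)\,p(\theta+jv_0,y)+\sum_{i\text{ critical}}\ \sum_{v\in V_i}1_{D[v]}(\theta)\,p(\theta+jv,y)\Big).
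$$

For $v\in V_i$, the index $i$ is critical at $(\theta,y)$ exactly when it is critical at $(\theta+jv,y)$. By a change of variables and (5.6), the integral of the right-hand side over $\theta$ is at most
$$
\int_{D^c}(1+2dZ)\,p\,d\theta\le(1+2d)\int_{D^c}p\,d\theta+2d\int(Z-1)_+\,p\,d\theta .
$$
The lemma follows with $\gamma=1_\Gamma+512d(Z-1)_+$, by Step 1 and (5.4). This function does not depend on $D$. ∎

### 5.3. Proof of Theorem 2.2 (part II)

Given a finite set of points $(x,y)$ and a sparse cube $S$, let $D_S$ be the admissible set defined by the constraints $\theta(u(x))\le y/r$, taken over the points with $x\in S$ and $u(x)\in U_S$. Define
$$
\mathrm{Cross}=\{\theta_S\notin D_S\text{ for some }S\},\qquad
\mathrm{Touch}=\mathrm{Cross}^c\cap\{\theta_S\in D_S[v_0]\text{ for some }S\}.
$$
Put $t=m\rho^\alpha$ and $\kappa=m\eta^\alpha$. The restriction $\rho\le\eta/M$ becomes $M^\alpha t\le\kappa$.

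Suppose first that the points come from $\mathcal F_n$. Since $\psi=1$ on $U_S$, Cross has probability zero. Touch occurs as soon as one of the points used above satisfies $y<f(x)+\rho r$. By (5.3), the eligible locations $x$ form a set of volume at least $2^{-d-2}$. By (2.2) and (5.2), Touch therefore has probability at least $1-e^{-ct}$.

Now suppose that the points are produced from the data of $\mathcal E_n$ by a Markov kernel. Let $P^*$ denote conditional probability given these data and the output of the kernel. Under $P^*$, the sets $D_S$ are fixed, and the $\theta_S$ are independent with densities proportional to the functions $p(\cdot,y)$ of Section 5.2. Lemma 5.1 gives
$$
\begin{aligned}
P^*(\mathrm{Touch})
&\le\sum_SP^*(\theta_S\in D_S[v_0])\prod_{S'\ne S}P^*(\theta_{S'}\in D_{S'})\\
&\le\frac CM\sum_SP^*(\theta_S\notin D_S)\prod_{S'\ne S}P^*(\theta_{S'}\in D_{S'})+\sum_SE^*\gamma_S .
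\end{aligned}
$$
The first sum in the last line is the probability that $\theta_S\notin D_S$ for exactly one $S$. It is therefore at most $P^*(\mathrm{Cross})$. Taking expectations and using $mM\lambda\lambda'=M^{1+2\alpha}t^2/\kappa$, we obtain
$$
P(\mathrm{Touch})\le\frac CM\,P(\mathrm{Cross})+CM^{1+2\alpha}\frac{t^2}\kappa .
$$

If the kernel reproduces $\mathcal F_n$ within $\epsilon$ in total variation for every $f$, then $P(\mathrm{Cross})\le\epsilon$ and $P(\mathrm{Touch})\ge1-e^{-ct}-\epsilon$. Hence, whenever $M^\alpha t\le\kappa$,
$$
\Big(1+\frac CM\Big)\delta(\mathcal E_n,\mathcal F_n)\ge1-e^{-ct}-CM^{1+2\alpha}\frac{t^2}{\kappa}.
\tag{5.7}
$$

Take $M=1$ and $t=c'(1\wedge\kappa)$ with a small constant $c'$. By (5.2), this gives $\delta(\mathcal E_n,\mathcal F_n)\ge c(1\wedge\kappa_n)$. Together with (5.1) for $M=1$, it proves the first assertion.

If $\beta<d^2/\alpha^2$, then $\kappa\to\infty$. In (5.7), let first $n\to\infty$ and then $M,t\to\infty$. If $\beta<d/\alpha$, let first $n\to\infty$ and then $M\to\infty$ in (5.1). In both cases the deficiency tends to one, and none of the bounds depends on the design. ∎

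## 6. Proof of Theorem 2.3

The first Poisson process in $\mathcal B_n$ has the boundary property with $\alpha=1$. So Theorem 2.2 gives both the lower bound and the necessity of $\beta>d^2$.

Let $\beta>d^2$, let $n$ be large, and return to the notation of Section 4.1. Split $\mathcal B_n$ by restricting $x$ to $W_{I_1}$ and $W_{I_2}$. The estimator in (4.3) can be built from the first process of either factor. It therefore suffices to compare corresponding factors on $\Theta(f_0)$, after subtracting $f_0$.

Put $G=(r,b-r)$. For $|t|\le r$, define the probability density
$$
\tilde\varphi_t=\varphi(0)1_{[t,r]}+\varphi(b)1_{[b-r,b+t]}+c_t\,\varphi1_G ,
$$
where $c_t$ is the normalizing constant and the middle term is absent if $b=\infty$. By (J), $c_t=1+O(r)$, and $\tilde\varphi_t/\varphi_t=1+O(r)$ uniformly on the common support of the two densities. Replacing each $\varphi_{g(x_i)}$ by $\tilde\varphi_{g(x_i)}$ thus costs at most $C\sqrt n\,r$.

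After this replacement, the conditional law of $Y_i$ given $Y_i\in G$ does not depend on $g$. Hence the observations outside $G$, together with their indices, are sufficient. Each observation falls outside $G$ with probability $O(r)$. Move these observations to independent locations with laws $\mu(\cdot|Q_i)$, apply Lemma 4.1, and then replace $g(x_i)$ by $g(x)$. We arrive at a Poisson process with intensity
$$
n1_W(x)\big(\varphi(0)1_{[g(x),r]}(y)+\varphi(b)1_{[b-r,b+g(x)]}(y)\big)\,\mu(dx)\,dy .
\tag{6.1}
$$
Lemma 4.1 costs $C\sqrt n\,r$. The replacement costs $Cn\,\omega(1/N)$, by the second inequality in (A.1).

In the corresponding factor of $\mathcal B_n$, the points outside the strip $|y-f_0(x)|\le r$ are independent of those inside, and their law does not depend on $g$. Discard them, subtract $f_0$, and shift the second process upwards by $b$ if $b<\infty$. This is an equivalence, and it produces exactly (6.1).

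By localization, (4.4) and (4.5),
$$
\Delta(\mathcal E_n,\mathcal B_n)\le C\big(n\,\omega(1/N)+\sqrt n\,r+n^{-1}\big)\le C(\kappa_n+\sigma_n^{1/2})\log^2n .
$$
Finally, if $d\ge2$, then $(\beta-d)/2\ge(\beta-d^2)/d$, so $\sigma_n^{1/2}\le\kappa_n$. ∎

## Appendix

General references are [12], [14] and [18]. Write $\|P-Q\|=\sup_A|P(A)-Q(A)|$ and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The Kullback–Leibler and $\chi^2$-divergences of $P$ from $Q$ are denoted by $\mathrm{KL}(P|Q)$ and $\chi^2(P|Q)$. We have
$$
\|P-Q\|^2\le H^2(P,Q)\le\chi^2(P|Q),\qquad2\|P-Q\|^2\le\mathrm{KL}(P|Q).
$$
The quantities $H^2$, $\mathrm{KL}$ and $\chi^2$ are jointly convex. Over products, $H^2$ is subadditive and $\mathrm{KL}$ is additive. If $P$ and $Q$ are Poisson laws whose intensities have integrable densities $a$ and $a'$ with respect to a common measure, then
$$
H^2(P,Q)\le\int(\sqrt a-\sqrt{a'})^2,\qquad\|P-Q\|\le\int|a-a'| .
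\tag{A.1}
$$

Our experiments are dominated and have Polish sample spaces. For $\mathcal E=(P_f)_{f\in\Theta}$ and $\mathcal F=(Q_f)_{f\in\Theta}$, the deficiency and Le Cam's distance are therefore given by
$$
\delta(\mathcal E,\mathcal F)=\inf_K\sup_{f\in\Theta}\|KP_f-Q_f\|,\qquad
\Delta(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),\delta(\mathcal F,\mathcal E)\},
$$
where $K$ ranges over Markov kernels. The distance $\Delta$ satisfies the triangle inequality and is subadditive over products. On a common sample space, it is at most $\sup_f\|P_f-Q_f\|$.

We use the *localization principle* of Nussbaum [14] in the following form. Let $\mathcal E=\mathcal E^1\otimes\mathcal E^2$ and $\mathcal F=\mathcal F^1\otimes\mathcal F^2$, and let $\Theta_n\subseteq\Theta$ be finite. Suppose that:

- each of the four factors admits a $\Theta_n$-valued estimator with $P_f(f\notin\Theta(\hat f))\le\zeta$ for all $f\in\Theta$;
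- for $j=1,2$ and each $f_0\in\Theta_n$, the restrictions of $\mathcal E^j$ and $\mathcal F^j$ to $\Theta(f_0)$ are at distance at most $\zeta$.

Then $\Delta(\mathcal E,\mathcal F)\le4\zeta$. To see this, use the estimator from $\mathcal E^1$ to choose a kernel from $\mathcal E^2$ to $\mathcal F^2$. This gives $\delta(\mathcal E,\mathcal E^1\otimes\mathcal F^2)\le2\zeta$. Then use the estimator from $\mathcal F^2$ to convert $\mathcal E^1$ into $\mathcal F^1$ at the same cost. The other direction is symmetric.
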